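\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\KL}{KL}
\newcommand{\mstar}{m^{\star}}
\newcommand{\pstar}{p^{\star}}
\newcommand{\Mset}{\mathcal{M}}
\newcommand{\Eset}{\mathcal{E}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Aset}{\mathcal{A}}
\newcommand{\UGL}{\mathcal{U}_{\mathrm{GL}}}
\newcommand{\Thstrict}{\Theta_{\mathrm{strict}}}
\newcommand{\Thsep}{\Theta_{\mathrm{sep}}}
\newcommand{\eps}{\varepsilon}

\title{Exact Regret Frontiers by Planning and Optimism\\
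in Centralized Serial-Dictatorship Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that learns preferences in a serial-dictatorship market divides
regret among the players through its choice of exploratory matchings.
\citet{xu2026exact} proved that, with Gaussian rewards and distinct top
choices, the attainable logarithmic regret vectors form exactly the
polyhedron $G(\theta)\Xset(\theta)$, the image of the Graves--Lai
allocation set under the gap matrix. We give a short, self-contained
proof. Our policy plays a planned allocation and, in all other rounds,
runs serial dictatorship on upper confidence bounds. One counting lemma
shows that these other rounds deviate from the stable matching only as far
as the plan falls short of the information quotas. Uniform goodness and
exact tracking both follow. The argument does not use distinct top
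choices, so the identity holds at every row-strict instance. It also
covers instance-independent target rules, and a variant of the count
recovers the guarantees for the original policies.
\end{abstract}

\section{INTRODUCTION}\label{sec:intro}

In each round a platform gives each of $N$ players a different arm out of
$K$ and observes noisy rewards. The players are ranked by a known
priority, and the platform aims at the matching in which they pick arms in
that order. To find this matching it must sample certain player--arm pairs
about $(2/\Delta^2)\log T$ times each, where $\Delta$ is the gap of the
pair. Many different schedules supply these samples, and they charge the
players differently.

\citet[Theorem~5.3]{xu2026exact} determined all the ways in which the
charge can be divided: the attainable vectors of regret coefficients are
the gap vectors of the schedules that meet the quotas. Most of their proof
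concerns attainability. Their policy exploits only when a confidence test
passes, and a long analysis shows that the samples demanded by this test
are negligible. We ask: \emph{how much is needed to make a given schedule
safe at all instances without changing its cost at the true one?}

It is enough to play optimistically between the scheduled rounds. An index
policy counts the scheduled samples as its own, so it asks only for those
that are missing. When the schedule is wrong for the instance, the index
policy makes up the difference in $O(\log T)$ rounds. When the schedule
meets the quotas, it adds $o(\log T)$ rounds and the regret coefficients
are those of the schedule.

\paragraph{Contributions.}
\begin{enumerate}
\item \textbf{A short proof of the exact attainable set.}
We prove
\[
\Aset(\theta)=G(\theta)\Xset(\theta)
\]
(Theorem~\ref{thm:main}). Attainability follows from one counting
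inequality (Lemma~\ref{lem:shortfall}) applied to a schedule fixed in
advance. A compactness argument (Lemma~\ref{lem:plugin}) then gives the
instance-independent policies, with or without weights. We use no
certification test, stable replay, peeling inequality, Hoffman bound or
exact-regularization theorem. The whole proof is in
Appendices~\ref{app:lower} and~\ref{app:upper}.

\item \textbf{No separation hypothesis.}
\citet{xu2026exact} assume that the players have distinct best arms. We
remove this hypothesis from both inclusions. For necessity, one choice of
lexicographic weights replaces both separation and their no-cancellation
induction (Lemma~\ref{lem:lex}).

\item \textbf{The original policies.}
Part~(i) of their theorem is stated for a particular policy. We prove that
statement too, by the same count, and with thresholds $\alpha,\xi\ge0$ in
place of $\alpha>\xi>3$ (Proposition~\ref{prop:original}). Nothing else in
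the paper depends on this step.
\end{enumerate}

\section{RELATED WORK}\label{sec:related}

\paragraph{Learning in matching markets.}
The model, the attainable-set theorem and the quota reduction are due to
\citet{xu2026exact}, and we know of no other proof of that theorem. Our
proof of Lemma~\ref{lem:quota} is theirs in condensed form; they credit
\citet{basu2025competing} for earlier pairwise constraints from
single-entry alternatives. We also borrow their epoch lengths $e^{k^2}$,
their capped regularized program, the topping up of quota deficits, and
the device of counting samples at the last round in which one is demanded.
Computing a stable matching from upper confidence bounds goes back to
\citet{liu2020competing}. \citet{xu2026exact} use this rule as an
experimental baseline and note that it offers no control over the division
of regret. Interleaving it with a plan supplies that control.

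\paragraph{Graves--Lai optimization.}
The lower bound is the change of measure of \citet{lai1985asymptotically}
and \citet{graves1997asymptotically}. Tracking an estimated solution of
the resulting program is a standard route to the optimal scalar regret
\citep{combes2017minimal}. Tracking has been combined with optimism
before: \citet{hao2020adaptive} act optimistically in exploration rounds
that their allocation cannot use, and \citet{baek2024fair} combine
confidence bounds with an allocation program to share exploration among
groups. These works target an optimal allocation. Here the limit of the
whole regret vector is needed, for every feasible allocation.

\paragraph{Optimism with additional samples.}
\citet{degenne2018side} show that UCB benefits from free side
observations, which is the role our scheduled rounds play.
Lemma~\ref{lem:shortfall} adds such observations to the asymptotically
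sharp UCB analysis in \citet[Chapter~8]{lattimore2020bandit}. Two further
tools are classical: weights that encode a lexicographic order
\citep{sherali1982equivalent}, and selection by a vanishing quadratic
penalty \citep{tikhonov1977solutions}.

\section{MODEL}\label{sec:model}

Players $1,\dots,N$ are listed by decreasing priority, and there are
$K\ge\max(N,2)$ arms. A \emph{matching} is an injection $m:[N]\to[K]$, and
$\Mset$ is the set of matchings. An instance is a matrix
$\theta=(\mu_{i,a})$. In round $t$ a policy chooses $M_t\in\Mset$ from the
past, possibly at random, and observes independent rewards with laws
$\mathcal N(\mu_{i,M_t(i)},1)$. Let $N_m(T)$ and $N_p(T)$ count the rounds
$t\le T$ that play the matching $m$ and the pair $p=(i,a)$. As usual, we
draw an i.i.d.\ reward sequence for each pair in advance. The mean
$\bar\mu_p(n)$ of its first $n$ terms satisfies
\begin{equation}\label{eq:tail}
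\Prob\bigl(|\bar\mu_p(n)-\mu_p|\ge u\bigr)\le2e^{-nu^2/2},\qquad u\ge0.
\end{equation}

\paragraph{Parameter space.}
For a matrix $u$, let $\mstar(u)$ be the matching in which the players, in
order, take the remaining arm with the largest entry, ties going to the
smaller index. The class $\Thstrict$ consists of the instances with no two
equal entries in a row. Its subclass $\Thsep$ consists of those whose row
maxima lie in distinct columns.

Fix $\theta\in\Thstrict$ and write $\mstar=\mstar(\theta)$. For $p=(i,a)$
put $\pstar:=(i,\mstar(i))$ and $\Delta_p:=\mu_{\pstar}-\mu_p$, and call
$p$ \emph{off-stable} if $p\ne\pstar$. The gap matrix $G(\theta)$ has
columns $g(m):=(\Delta_{i,m(i)})_{i\in[N]}$, and the regret vector is
\begin{equation}\label{eq:regret}
R(T;\theta):=\sum_m\E_\theta[N_m(T)]\,g(m),
\quad\text{that is,}\quad
R_i(T;\theta)=\sum_a\Delta_{i,a}\,\E_\theta N_{i,a}(T).
\end{equation}
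Outside $\Thsep$, gaps and regrets may be negative.

\begin{definition}[Uniformly good; attainable]
A policy is \emph{uniformly good} if $(R_i(T;\lambda))_+=o(T^\gamma)$ for
all $\lambda\in\Thstrict$, $i\in[N]$ and $\gamma>0$. The \emph{attainable
set} $\Aset(\theta)$ consists of the limits
$\lim_TR(T;\theta)/\log T\in\R^N$ of uniformly good policies.
\end{definition}

Unmarked norms are Euclidean. Implied constants may depend on the
instance, the policy and an auxiliary $\eps$, but never on time or on the
sample path.

\section{Information Quotas and Necessary Coefficients}\label{sec:lower}

\subsection{First Deviations}

The \emph{first deviation} of a matching $m\ne\mstar$ is the pair
$(i,m(i))$ for the least $i$ with $m(i)\ne\mstar(i)$. By injectivity it
lies in the \emph{eligible set}
\[
\Eset:=\bigl\{(i,a):a\notin\{\mstar(1),\dots,\mstar(i)\}\bigr\},
\]
on which $\Delta_p>0$. At the first deviation the arm $\mstar(i)$ is still
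available. Therefore, for every matrix $u$,
\begin{equation}\label{eq:first}
\mstar(u)\ne\mstar\text{ has first deviation }p
\quad\Longrightarrow\quad u_p\ge u_{\pstar}.
\end{equation}
Let $B(T;\theta):=\sum_{m\ne\mstar}\E_\theta N_m(T)$ be the expected
number of non-stable rounds.

\begin{lemma}[Lexicographic weights]\label{lem:lex}
For each $\theta\in\Thstrict$ there is $v\in\R^N_{++}$ with
$B(T;\theta)\le\langle v,R(T;\theta)\rangle$ for all policies and all $T$.
A policy is uniformly good if and only if $B(T;\lambda)=o(T^\gamma)$ for
all $\lambda\in\Thstrict$ and $\gamma>0$.
\end{lemma}

The proof is in Appendix~\ref{app:lex}.

\subsection{Allocations and Quotas}

The divergence of one round of $m$ is
$D_m(\theta,\lambda):=\frac12\sum_i(\mu_{i,m(i)}-\lambda_{i,m(i)})^2$.
The confusing alternatives and the Graves--Lai allocation set are
\begin{align*}
\Lambda(\theta)&:=\{\lambda\in\Thstrict:\mstar(\lambda)\ne\mstar,\
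D_{\mstar}(\theta,\lambda)=0\},\\
\Xset(\theta)&:=\Bigl\{x\in\R_+^{\Mset}:x_{\mstar}=0,\
\sum_mx_mD_m(\theta,\lambda)\ge1\ \ \forall\lambda\in\Lambda(\theta)\Bigr\}.
\end{align*}
For $x\in\R_+^\Mset$, let $z(x)$ be the vector of off-stable marginals
$z_{i,a}(x):=\sum_{m:\,m(i)=a}x_m$, $a\ne\mstar(i)$. Put
$Y(\theta):=z(\Xset(\theta))$ and
$\UGL(\theta):=G(\theta)\Xset(\theta)+\R_+^N$. The \emph{quota} of
$p\in\Eset$ is $q_p:=2/\Delta_p^2$.

\begin{lemma}[Quota reduction; \citealp{xu2026exact}]\label{lem:quota}
For $\theta\in\Thstrict$,
\[
\Xset(\theta)=\{x\in\R_+^\Mset:x_{\mstar}=0,\ z_p(x)\ge q_p\ \
\forall p\in\Eset\}.
\]
In particular $\Xset(\theta)$, $Y(\theta)$ and $G(\theta)\Xset(\theta)$
are nonempty polyhedra.
\end{lemma}

\begin{proposition}[Necessity]\label{prop:necessary}
Let $\theta\in\Thstrict$. Under a uniformly good policy, every finite
cluster point of $R(T;\theta)/\log T$ lies in $G(\theta)\Xset(\theta)$.
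\end{proposition}

Both are proved in Appendix~\ref{app:lower}. In the proposition,
Lemma~\ref{lem:lex} bounds the normalized matching counts even when some
gaps are negative.

\section{Attainability and Target Selection}\label{sec:upper}

\subsection{The Plan-and-Fill Framework}\label{sec:framework}

Round $t$ is \emph{optimistic} if it plays $\mstar(U(t))$, where
\[
U_p(t):=\bar\mu_p(n)+\sqrt{\frac{2\log t}{n}},\qquad n=N_p(t-1).
\]
Consider a policy that designates each round as optimistic or
\emph{scheduled}, and samples every pair before its first optimistic
round. Scheduled rounds may play any matchings. Let $S_p(t)$ count the
scheduled plays of $p$ up to round $t$, and let $W(T)$ count the other
rounds $t\le T$ with $M_t\ne\mstar$.

\begin{lemma}[Shortfall]\label{lem:shortfall}
Let $\theta\in\Thstrict$ and $0<\eps<\min_{p\in\Eset}\Delta_p/2$. There is
a constant $C_\eps$ such that, for all $T$,
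\begin{equation}\label{eq:shortfall}
\E_\theta W(T)\le C_\eps+\sum_{p\in\Eset}\E_\theta\max_{t\le T}
\Bigl(\frac{2\log t}{(\Delta_p-2\eps)^2}-S_p(t)\Bigr)_+.
\end{equation}
\end{lemma}

The proof (Appendix~\ref{app:shortfall}) charges each non-stable
optimistic round to its first deviation. That pair is played in the round,
and by \eqref{eq:first} its index is at least the index of the stable
pair. The usual two-armed argument then applies, whatever the
lower-priority players receive.

\paragraph{The policy.}
A \emph{planner} chooses in epoch $k$, from the data seen so far, a plan
$x_k\in\R_+^\Mset$ with $\|x_k\|_1\le C_0k$, where $C_0$ is a constant.
Epoch $k=1,2,\dots$ of the \emph{plan-and-fill} policy has three steps, of
which the first two are scheduled.
\begin{enumerate}
\item \emph{Sweep.} Play the $K$ cyclic shifts
$i\mapsto1+((i+r)\bmod K)$, $r\in[K]$. Together they sample every pair.
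\item \emph{Plan.} Choose $x_k$ and play each matching $m$ exactly
$\lfloor2k\,x_{k,m}\rfloor$ times.
\item \emph{Fill.} Play $\lceil e^{k^2}\rceil$ optimistic rounds.
\end{enumerate}

\begin{proposition}[Tracking]\label{prop:track}
Every plan-and-fill policy is uniformly good. If $\theta\in\Thstrict$ and
$\E_\theta\|z(x_k)-y\|\to0$ for some $y\in Y(\theta)$, then for every
off-stable pair $p$ and every player $i$,
\begin{equation}\label{eq:limit}
\frac{\E_\theta N_p(T)}{\log T}\to y_p,\qquad
\frac{R_i(T;\theta)}{\log T}\to\sum_{a\ne\mstar(i)}\Delta_{i,a}\,y_{i,a}.
\end{equation}
\end{proposition}

\paragraph{Proof roadmap.}
In epoch $k$ we have $\log t\sim k^2\sim\sum_{j\le k}2j$, so
$S_p(t)\approx y_p\log t$. Since $y_p\ge q_p$ on $\Eset$, the shortfall in
\eqref{eq:shortfall} is negligible. Using only $S_p\ge0$ in the same
inequality gives uniform goodness. Details are in
Appendix~\ref{app:track}.

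\subsection{Weighted Optimality and Target Selection}\label{sec:select}

Fix $w\in\R_+^N$, possibly zero, and a continuous \emph{target rule}
$\Psi:\Thstrict\to\R^{N\times K}$. At an instance $\theta$, define on the
off-stable pairs the cost $c_{i,a}:=w_i(\Delta_{i,a})_+$ and the target
$\tau_{i,a}:=\Psi(\theta)_{i,a}$. Let
\[
F_w(\theta):=\operatorname*{arg\,min}_{y\in Y(\theta)}\langle c,y\rangle,
\qquad
y(\theta):=\text{the Euclidean projection of $\tau$ onto }F_w(\theta).
\]
The set $F_w(\theta)$ is a nonempty polyhedron, because the linear program
is feasible and bounded below by zero. Note that $F_0(\theta)=Y(\theta)$.

The plan-and-fill policy $\sigma_{w,\Psi}$ forms the estimate
$\widehat\theta_k:=(\bar\mu_p(k))_p$, which is available after $k$ sweeps
and almost surely row-strict. Marking the objects of this instance with
hats, it takes for $x_k$ the least-norm solution of
\begin{equation}\label{eq:program}
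\begin{aligned}
\min_{x\ge0}\quad&\langle\widehat c,\widehat z(x)\rangle
+\eta_k\|\widehat z(x)-\widehat\tau\|^2,
\qquad\eta_k:=1/\log(k+1),\\
\text{s.t.}\quad&\widehat z_p(x)\ge\min(\widehat q_p,k)\ \
\forall p\in\widehat\Eset,\qquad x_{\widehat m^\star}=0,\qquad
\|x\|_1\le NKk.
\end{aligned}
\end{equation}
The program is feasible: for each $p\in\widehat\Eset$, put mass $k$ on one
matching that contains $p$. Let $\delta_k:=k^{-1/3}$.

\begin{lemma}[Plug-in convergence]\label{lem:plugin}
For $\theta\in\Thstrict$ there is a deterministic sequence $\omega_k\to0$
such that $\|z(x)-y(\theta)\|\le\omega_k$ whenever $x$ solves
\eqref{eq:program} at a row-strict instance $\widehat\theta$ with
$\|\widehat\theta-\theta\|_\infty\le\delta_k$.
\end{lemma}

\begin{theorem}[Rule-selected attainability]\label{thm:select}
The policy $\sigma_{w,\Psi}$ is uniformly good, and at every
$\theta\in\Thstrict$ it satisfies \eqref{eq:limit} with $y=y(\theta)$. If
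$\theta\in\Thsep$, then moreover
\[
\frac{\langle w,R(T;\theta)\rangle}{\log T}\to
C_w(\theta):=\min_{x\in\Xset(\theta)}\langle w,G(\theta)x\rangle.
\]
\end{theorem}

The proofs are in Appendices~\ref{app:plugin} and~\ref{app:select}. They
compare the minimizer of \eqref{eq:program} with a single competitor and
use that the estimation error $\delta_k$ is $o(\eta_k)$.

\subsection{The Attainable Set}

For $\tau\in\R^{N\times K}$, write $\sigma_\tau$ for the policy with $w=0$
and $\Psi\equiv\tau$. It does not depend on the instance.

\begin{theorem}[Exact attainable set]\label{thm:main}
(i)~For every $\tau$, the policy $\sigma_\tau$ is uniformly good. At every
$\theta\in\Thstrict$, the off-stable counts $\E_\theta N_p(T)/\log T$
converge to the projection onto $Y(\theta)$ of the off-stable part of
$\tau$. In particular, every target in $Y(\theta)$ is tracked exactly.
(ii)~For every $\theta\in\Thstrict$,
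\[
\Aset(\theta)=G(\theta)\Xset(\theta).
\]
This set is a polyhedron, $\UGL(\theta)=\Aset(\theta)+\R_+^N$, and
$\Aset(\theta)$ and $\UGL(\theta)$ have the same Pareto-minimal points.
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:select} with $w=0$. In (ii),
Proposition~\ref{prop:necessary} gives $\subseteq$. For $\supseteq$, take
$x\in\Xset(\theta)$ and use the constant plan $x_k\equiv x$. By
Proposition~\ref{prop:track} this policy is uniformly good and
$R(T;\theta)/\log T\to G(\theta)x$. Polyhedrality is
Lemma~\ref{lem:quota}. Finally, $\UGL(\theta)$ contains $\Aset(\theta)$
and each of its points lies weakly above a point of $\Aset(\theta)$, so
the minimal points agree.
\end{proof}

Thus part (ii) requires no estimation of the schedule and does not use
\S\ref{sec:select}. The policies $\pi_{w,\Psi}$ and $\pi_\tau$ of
\citet{xu2026exact} fill their epochs by a confidence test instead of an
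index. Appendix~\ref{app:original} recalls them and shows that they too
satisfy \eqref{eq:shortfall}, which gives the following.

\begin{proposition}[The certified policies]\label{prop:original}
For all threshold parameters $\alpha,\xi\ge0$, Theorems~\ref{thm:select}
and~\ref{thm:main}(i) hold with $\pi_{w,\Psi}$ and $\pi_\tau$ in place of
$\sigma_{w,\Psi}$ and $\sigma_\tau$.
\end{proposition}

\section{CONCLUSION}

Under serial dictatorship, an optimistic rule requests only the samples
that a schedule has left out. Any schedule that meets the quotas can
therefore be made uniformly good at no logarithmic cost. Together with the
classical lower bound, this identifies the attainable regret vectors at
every row-strict instance.

\paragraph{Limitations.}
We retain unit-variance Gaussian rewards, a known common priority,
complete matchings and strict rows. The policies are built for a short
asymptotic proof, and we make no claim about their performance at
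practical horizons. Weighted optimality is asserted only on $\Thsep$,
since elsewhere the weighted program can be unbounded below. We do not
revisit the explicit frontiers or the canonical and split policies of
\citet{xu2026exact}.

\appendix

\section{Scope of the results}\label{app:scope}

The table matches our statements with those of \citet{xu2026exact}. None
of their results is used in our proofs.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Here & There & Change in hypotheses\\
\midrule
Proposition~\ref{prop:necessary} & Proposition~4.5 &
$\Thstrict$ replaces $\Thsep$\\
Theorem~\ref{thm:select} & Theorem~5.2 &
$w\ge0$; continuous rule; tracking on $\Thstrict$\\
Theorem~\ref{thm:main} & Theorem~5.3 & $\Thstrict$ replaces $\Thsep$\\
Proposition~\ref{prop:original} & Theorems~5.2, 5.3(i) &
their policies, with $\alpha,\xi\ge0$\\
\bottomrule
\end{tabular}
\end{center}

They describe allocations by marginal matrices. The Birkhoff--von Neumann
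theorem, in its rectangular form, says that a nonnegative $N\times K$
matrix with row sums $\rho$ and column sums at most $\rho$ is a
nonnegative combination of incidence matrices of matchings with total
weight $\rho$. With Lemma~\ref{lem:quota}, it identifies their
$Y_\infty(\theta)$ with our $Y(\theta)$, and hence their $F_w(\theta)$
with ours. It also allows \eqref{eq:program} to be solved in $NK+1$
marginal variables. We need it only for this translation.

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:lex}}\label{app:lex}

For $m\ne\mstar$, the first nonzero coordinate of $g(m)$ is the gap of the
first deviation, which is positive. Hence $\sum_is^ig_i(m)>0$ for all
small $s>0$. Since $\Mset$ is finite, some positive multiple $v$ of a
vector $(s,s^2,\dots,s^N)$ satisfies $\langle v,g(m)\rangle\ge1$ for every
$m\ne\mstar$. By \eqref{eq:regret},
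\[
B\le\langle v,R\rangle\le\sum_iv_i(R_i)_+
\qquad\text{and}\qquad
|R_i|\le B\max_p|\Delta_p|.
\]
Applying these bounds at each instance gives the equivalence.\qed

\subsection{Proof of Lemma~\ref{lem:quota}}

Suppose $x$ meets the quotas. Let $\lambda\in\Lambda(\theta)$, and let $p$
be the first deviation of $\mstar(\lambda)$. By \eqref{eq:first},
$\lambda_p\ge\lambda_{\pstar}=\mu_{\pstar}$. Every matching that contains
$p$ therefore has $D_m(\theta,\lambda)\ge\Delta_p^2/2$, and
$\sum_mx_mD_m(\theta,\lambda)\ge z_p(x)\Delta_p^2/2\ge1$.

Conversely, let $x\in\Xset(\theta)$ and $p=(i,a)\in\Eset$. Form $\lambda$
from $\theta$ by raising the entry $p$ to $\mu_{\pstar}+\eps$. For small
$\eps>0$ the rows remain strict, the players before $i$ keep their arms,
and $i$ takes $a$. So $\lambda\in\Lambda(\theta)$, and its constraint
reads $z_p(x)(\Delta_p+\eps)^2/2\ge1$. Let $\eps\downarrow0$.

Each eligible pair lies in a non-stable matching, so the quotas can be
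met. Linear images of polyhedra are polyhedra.\qed

\subsection{Proof of Proposition~\ref{prop:necessary}}

Let $R(T;\theta)/\log T\to r$ along a subsequence. By
Lemma~\ref{lem:lex}, $B(T;\theta)/\log T$ is bounded along it. Pass to a
further subsequence on which $\E_\theta N_m(T)/\log T\to x_m$ for all
$m\ne\mstar$, and put $x_{\mstar}=0$. Then $r=G(\theta)x$.

Fix $\lambda\in\Lambda(\theta)$, and let $P$ and $Q$ be the laws of the
first $T$ rounds under $\theta$ and $\lambda$. We use the chain rule and
the Bretagnolle--Huber inequality \citep[Lemma~15.1 and
Theorem~14.2]{lattimore2020bandit}: for any event $A$,
\[
\KL(P\|Q)=\sum_m\E_\theta[N_m(T)]\,D_m(\theta,\lambda),
\qquad P(A)+Q(A^c)\ge\tfrac12e^{-\KL(P\|Q)}.
\]
Take $A=\{N_{\mstar}(T)\le T/2\}$. Markov's inequality gives
$P(A)\le2B(T;\theta)/T$ and, since $\mstar(\lambda)\ne\mstar$,
$Q(A^c)\le2B(T;\lambda)/T$. As $D_{\mstar}(\theta,\lambda)=0$, we obtain
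\[
\sum_{m\ne\mstar}\E_\theta[N_m(T)]\,D_m(\theta,\lambda)
\ge\log\frac{T}{4\bigl(B(T;\theta)+B(T;\lambda)\bigr)}
\ge(1-o(1))\log T,
\]
the last step by Lemma~\ref{lem:lex}. Dividing by $\log T$ shows that
$x\in\Xset(\theta)$.\qed

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:shortfall}}\label{app:shortfall}

Call a triple $(p,n,t)$, with $n,t\ge1$, \emph{bad} if
$|\bar\mu_p(n)-\mu_p|\ge\eps+\sqrt{2\log t/n}$, and let $Z$ be the number
of bad triples. Expanding the square in \eqref{eq:tail},
\begin{equation}\label{eq:Z}
\E Z\le2NK\sum_{n\ge1}e^{-n\eps^2/2}
\sum_{t\ge1}\frac{e^{-\eps\sqrt{2\log t}}}{t}<\infty,
\end{equation}
because $\int_0^\infty e^{-\eps\sqrt{2u}}\,du<\infty$.

Fix $p\in\Eset$ and consider the optimistic rounds $t\le T$ whose matching
has first deviation $p$. Write $n=N_p(t-1)$. Each of these rounds plays
$p$, so they have distinct values of $n$ as well as of $t$. Discard two
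groups.
\begin{itemize}
\item Rounds with $U_{\pstar}(t)\le\mu_{\pstar}-\eps$. Each gives a bad
triple $(\pstar,N_{\pstar}(t-1),t)$, so there are at most $Z$.
\item Rounds with $\bar\mu_p(n)\ge\mu_p+\eps$. Each gives a bad triple
$(p,n,1)$, so there are at most $Z$.
\end{itemize}
In every remaining round, \eqref{eq:first} yields
$\mu_p+\eps+\sqrt{2\log t/n}>U_p(t)\ge U_{\pstar}(t)>\mu_{\pstar}-\eps$,
and so
\begin{equation}\label{eq:demand}
N_p(t-1)<\frac{2\log t}{(\Delta_p-2\eps)^2}.
\end{equation}
Suppose $r\ge1$ rounds remain and $t$ is the last. Before it, $p$ was
played in $S_p(t)$ scheduled rounds and in the other $r-1$ remaining
rounds. Thus $S_p(t)+r-1\le N_p(t-1)$, and \eqref{eq:demand} gives
\begin{equation}\label{eq:last}
r\le1+\max_{t\le T}
\Bigl(\frac{2\log t}{(\Delta_p-2\eps)^2}-S_p(t)\Bigr)_+.
\end{equation}
Summing over $p$ proves \eqref{eq:shortfall} with
$C_\eps=|\Eset|(1+2\E Z)$.\qed

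\subsection{Proof of Proposition~\ref{prop:track}}\label{app:track}

\paragraph{Step 1: uniform goodness.}
Epoch $j$ has $O(j^2)$ scheduled rounds and $\lceil e^{j^2}\rceil$
optimistic ones. So a round $t$ of epoch $k$ satisfies
$e^{(k-1)^2}\le t=O(e^{k^2})$. Hence $\log t=k^2+O(k)$, and at most
$\bar k:=1+\sqrt{\log T}$ epochs begin by time $T$. They contain
$O(\bar k^3)$ scheduled rounds. At every instance, \eqref{eq:shortfall}
with $S_p\ge0$ gives $\E W(T)=O(\log T)$. Thus $B=O((\log T)^{3/2})$, and
Lemma~\ref{lem:lex} applies.

\paragraph{Step 2: scheduled counts.}
Put $d_j:=\|z(x_j)-y\|$ and fix an off-stable pair $p$. The scheduled
rounds of epoch $j$ play $p$
\[
2j\,z_p(x_j)+O(1)=2j\,y_p+O(1+jd_j)
\]
times. For $t$ in epoch $k$, the count $S_p(t)$ lies between the sums of
these numbers over $j<k$ and over $j\le k$. Both $\sum_{j<k}2j$ and
$\sum_{j\le k}2j$ equal $\log t+O(k)$. Since $\E d_j\to0$,
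\begin{equation}\label{eq:supply}
\E\max_{t\le T}|S_p(t)-y_p\log t|
=O\Bigl(\sum_{j\le\bar k}(1+j\,\E d_j)\Bigr)=o(\bar k^2)=o(\log T).
\end{equation}

\paragraph{Step 3: the other rounds.}
By Lemma~\ref{lem:quota}, $y_p\ge2/\Delta_p^2$ on $\Eset$. Substituting
\eqref{eq:supply} into \eqref{eq:shortfall},
\[
\limsup_{T\to\infty}\frac{\E W(T)}{\log T}\le\sum_{p\in\Eset}
\Bigl(\frac2{(\Delta_p-2\eps)^2}-\frac2{\Delta_p^2}\Bigr).
\]
Letting $\eps\downarrow0$ gives $\E W(T)=o(\log T)$. Every off-stable pair
has $0\le N_p(T)-S_p(T)\le W(T)$, so \eqref{eq:supply} and
\eqref{eq:regret} give \eqref{eq:limit}.\qed

\subsection{Proof of Lemma~\ref{lem:plugin}}\label{app:plugin}

Take any instances $\widehat\theta_k$ within $\delta_k$ of $\theta$ and
any corresponding solutions $x_k$. Write $y_k=z(x_k)$, $y=y(\theta)$ and
$V=\langle c,y\rangle$. It suffices to prove $y_k\to y$, since the
supremum $\omega_k$ of $\|y_k-y\|$ over all such choices then tends to
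zero.

For large $k$ the instance $\widehat\theta_k$ has the same stable matching
and eligible set as $\theta$, and $\min(\widehat q_p,k)=\widehat q_p$.
Also $\widehat q=q+O(\delta_k)$, $\widehat c=c+O(\delta_k)$ and
$\widehat\tau\to\tau$. An allocation that meets one of $q,\widehat q$ can
be \emph{topped up} to meet the other: for each $p\in\Eset$, add mass
$O(\delta_k)$ to one matching that contains $p$.

Topping up $x_k$ shows that $y_k$ is within $O(\delta_k)$ of $Y(\theta)$.
Hence
\begin{equation}\label{eq:below}
\langle\widehat c,y_k\rangle\ge V-O(\delta_k)(1+\|y_k\|).
\end{equation}
Topping up a fixed $x\in\Xset(\theta)$ with $z(x)=y$ gives, for large $k$,
a feasible point of \eqref{eq:program} with marginals $y+O(\delta_k)$.
Since $x_k$ is optimal and $\delta_k=o(\eta_k)$,
\begin{equation}\label{eq:above}
\langle\widehat c,y_k\rangle+\eta_k\|y_k-\widehat\tau\|^2
\le V+\eta_k\bigl(\|y-\tau\|^2+o(1)\bigr).
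\end{equation}
Subtract \eqref{eq:below} and divide by $\eta_k$:
\[
\|y_k-\widehat\tau\|^2\le\|y-\tau\|^2+o(1)(1+\|y_k\|).
\]
So $(y_k)$ is bounded, and each cluster point $y'$ satisfies
$\|y'-\tau\|\le\|y-\tau\|$. It lies in the closed set $Y(\theta)$, and
$\langle c,y'\rangle\le V$ by \eqref{eq:above}. Thus $y'\in F_w(\theta)$,
and $y'=y$ by uniqueness of the projection.\qed

\subsection{Proof of Theorem~\ref{thm:select}}\label{app:select}

The mass cap gives $\|z(x_k)-y(\theta)\|=O(k)$ on every path. By
Lemma~\ref{lem:plugin} and \eqref{eq:tail},
\[
\E\|z(x_k)-y(\theta)\|\le\omega_k+O(k)\cdot2NKe^{-k^{1/3}/2}\to0,
\]
so Proposition~\ref{prop:track} applies. On $\Thsep$ all gaps are
nonnegative, whence $\langle c,z(x)\rangle=\langle w,G(\theta)x\rangle$.
The weighted limit is then $\langle c,y(\theta)\rangle=C_w(\theta)$.\qed

\section{Proof of Proposition~\ref{prop:original}}\label{app:original}

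\paragraph{The policies.}
Let $\ell(t)=\log(t+e)$, $T_k=\lceil e^{k^2}\rceil$,
$b_k=\ell(T_k)+\alpha\log\ell(T_k)$ and $h(t)=\ell(t)+\xi\log\ell(t)$.
Write $n_p$ and $\widehat\mu_p$ for the current count and empirical mean
of a pair. A fixed prefix samples every pair and lasts until steps 1--3
below fit into every later epoch. After it, $\pi_{w,\Psi}$ runs epoch $k$
on the rounds $(T_{k-1},T_k]$ as follows.
\begin{enumerate}
\item While some pair has $n_p<\sqrt{b_k}$, play a matching containing
such a pair.
\item Let $\widehat m_k=\mstar(\widehat\mu)$, and obtain $x_k$ by solving
\eqref{eq:program} at $\widehat\mu$ in marginal form
(Appendix~\ref{app:scope}). In computing the quotas, raise each gap to at
least $\sqrt{2\beta_k/n_p}+\sqrt{2\beta_k/n_{p'}}$, where $p'$ is the same
player's pair in $\widehat m_k$ and $\beta_k=\log(\ell(T_{k-1})+e)$. The
target is a function of $\widehat m_k$, $\widehat\Eset$, the capped quotas
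and the gaps, locally Lipschitz in the last two.
\item Play each $m$ exactly $\lceil(b_k-b_{k-1})x_{k,m}\rceil$ times. Then
\emph{replay} $\widehat m_k$ for $\lceil(b_k-b_{k-1})k\rceil$ rounds.
\item In each remaining round $t$, let $\widetilde m=\mstar(\widehat\mu)$
and $r_p=\sqrt{2h(t)/n_p}$. Compare each $p'=(i,\widetilde m(i))$ with
each $p=(i,a)$, $a\notin\{\widetilde m(1),\dots,\widetilde m(i)\}$. The
comparison passes if $\widehat\mu_{p'}-\widehat\mu_p\ge r_{p'}+r_p$. If
all pass, play $\widetilde m$. Otherwise play a matching containing the
less sampled pair of a failed comparison.
\end{enumerate}
The policy $\pi_\tau$ is the case $w=0$ with a constant target.
Tie-breaking rules play no role below.

Fix $\theta\in\Thstrict$. Call the prefix, step~1 and the plays of $x_k$
\emph{scheduled}, and let $W(T)$ count the non-stable rounds among the
replays and step~4. We verify \eqref{eq:supply} with $y=y(\theta)$, and
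\eqref{eq:shortfall} for all small $\eps$. Step~3 of
Appendix~\ref{app:track} then gives \eqref{eq:limit}, and the weighted
limit follows as before. In particular $B(T;\theta)=O(\log T)$ at every
$\theta\in\Thstrict$, which is uniform goodness by Lemma~\ref{lem:lex}.

\paragraph{Scheduled counts.}
Let $L\ge1$ be the least integer such that
$|\bar\mu_p(n)-\mu_p|\le n^{-1/3}$ for all $p$ and all $n\ge L$. By
\eqref{eq:tail}, $\Prob(L>k)\le2NK\sum_{n\ge k}e^{-n^{1/3}/2}$, so $L$ has
all moments. After step~1 of epoch $k$ all counts are at least
$\sqrt{b_k}\ge k$. If $k\ge L$, the estimates used in steps~2--4 therefore
err by at most $\delta_k$. The floors in step~2 are
$O(\sqrt{\log k/k})$, so when $k\ge L$ is also larger than a constant,
neither they nor the quota caps are active. The target is then a
continuous function of $\widehat\mu$, and Lemma~\ref{lem:plugin} applies.
Hence, for large $k$,
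\[
\E\|z(x_k)-y\|\le\omega_k+O(k)\Prob(L>k)\to0.
\]
Step~1 takes $O(k)$ rounds in total through epoch $k$, and
$b_k-b_{k-1}=2k+O(1)$. Step~2 of Appendix~\ref{app:track} now gives
\eqref{eq:supply}.

\paragraph{The shortfall bound.}
Let $4\eps$ be at most the smallest distance between two entries in a row
of $\theta$. Put $k_1:=2L+k_\eps$ for a large constant $k_\eps$. There are
three kinds of rounds to count.

\emph{All comparisons pass but $\widetilde m\ne\mstar$.} If $p$ is the
first deviation, then
$\widehat\mu_p-r_p\ge\widehat\mu_{\pstar}+r_{\pstar}$. Since
$\Delta_p\ge2\eps$, one of the two estimates errs by at least $\eps$ plus
its radius. As $h(t)\ge\log t$, this is a bad triple at time $t$. So there
are at most $Z$ such rounds, with $Z$ as in \eqref{eq:Z}.

\emph{Replays and failures in epochs $k\le k_1$.} The replays total
$O(k_1^3)$. In a failed comparison, let $n$ be the smaller count. If
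$n\ge\max(L,\eps^{-3})$, the two estimates differ by at least $2\eps$, so
failure forces $n<2h(t)/\eps^2$. In either case the round increments a
count that is $O(k_1^2)$. Hence there are $O(k_1^2)$ failures.

\emph{Replays and failures in epochs $k>k_1$.} In steps~2--4 of the epochs
$k/2\le j\le k$, all estimates err by at most $\eps/2$, so
$\widehat m_j=\widetilde m=\mstar$. These replays are stable, and they
give each stable pair at least a constant times $k^3$ samples. Its radius
in step~4 is therefore at most $\eps/2$. A failed comparison is between
$\pstar$ and some $p\in\Eset$, and it forces $r_p>\Delta_p-3\eps/2$. Since
$h(t)/\log t\to1$,
\[
n_p<\frac{2h(t)}{(\Delta_p-3\eps/2)^2}
\le\frac{2\log t}{(\Delta_p-2\eps)^2}.
\]
This is $O(k^2)$, so $p$ is the less sampled pair and is played. These
rounds thus satisfy \eqref{eq:demand}, and \eqref{eq:last} bounds their
number for each $p$.

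Since $\E Z$ and $\E k_1^3$ are finite, the three counts add up to
\eqref{eq:shortfall}.\qed

\end{document}
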